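\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\fii{\varphi}
\newcommand\eq{\leftrightarrow}
\newcommand\LOR{\bigvee}
\newcommand\ET{\bigwedge}
\newcommand\sset{\subseteq}
\newcommand\dia{\Diamond}
\newcommand\diadot{\Diamond^{\!+}}
\newcommand\two{\mathbf2}
\newcommand\ob[1]{\overline{#1}}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\CPC{\lgc{CPC}}
\newcommand\IPC{\lgc{IPC}}
\newcommand\EF{\mathrm{EF}}
\newcommand\SF{\mathrm{SF}}
\newcommand\CF{\mathrm{CF}}
\newcommand\SCF{\mathrm{SCF}}
\newcommand\sys[2]{#1\text{-}#2}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\np{\mathrm{NP}}
\newcommand\ppoly{\mathrm{P/poly}}
\newcommand\T{\mathsf T}
\newcommand\Th{\mathrm{Th}}
\newcommand\step{\operatorname{step}}
\newcommand\Val{\operatorname{Val}}
\newcommand\Next{\operatorname{Next}}
\newcommand\Dec{\operatorname{Dec}}
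\newcommand\Cons{\operatorname{Cons}}
\newcommand\Itp{\mathrm{Itp}}
\newcommand\Ext{\mathrm{Ext}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Extended Frege versus substitution Frege\\in logics of bounded branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that substitution Frege ($\SF$) has superpolynomial speed-up over extended Frege ($\EF$) in all
logics contained in $\lgc{S4.2GrzBB_2}$, $\lgc{GL.2BB_2}$, or $\lgc T_2+\lgc{KC}$, assuming $\psp\ne\np$ or certain
weaker hypotheses. We find the weakest hypothesis under which this conclusion holds. In the basic logics of bounded
branching ($\lgc{K4BB}_k$, $\lgc{S4BB}_k$, $\lgc{GLBB}_k$, $\lgc T_k$, \dots), $\EF$ simulates $\SF$ if and only if
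$\EF$ is polynomially bounded. This does not depend on the logic, and it is equivalent to a purely classical
statement. In particular, any superpolynomial lower bound on classical $\EF$ gives the separation in Je\v r\'abek's
whole range, while the separation for one basic logic implies such a lower bound or $\psp\nsubseteq\ppoly$. For some
other logics of bounded branching, including one between $\lgc T_3$ and~$\lgc T_2$, we prove an exponential separation
with no hypothesis. We also show that the extension rules and Visser's rules of the basic logics are equivalent to the
full interpolation problem for classical~$\EF$.
\end{abstract}

\section{Introduction}

No superpolynomial lower bound is known for the extended Frege system $\EF$ of classical logic. In modal and
intuitionistic logic, such bounds are available. Buss and Pudl\'ak~\cite{BP} derived conditional ones from the
feasible disjunction property, and Hrube\v s~\cite{Hru} obtained unconditional ones from monotone circuit complexity.
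Je\v r\'abek~\cite{sfef} showed that substitution Frege ($\SF$) has exponential speed-up over $\EF$ in every
transitive modal or superintuitionistic logic of unbounded branching, and that the two systems are equivalent in many
logics of bounded width. The lower bounds have since been simplified~\cite{simp} and carried over to substructural and
linear logics~\cite{Jal,ATJ,AT}; see~\cite{survey} for a survey.

Logics of bounded branching and unbounded width fall between these two cases. The strongest results we know for them
are in Je\v r\'abek~\cite{bb}. The main theorem there gives a superpolynomial speed-up of $\SF$ over $\EF$ in all
logics contained in $\lgc{S4.2GrzBB_2}$, $\lgc{GL.2BB_2}$, or $\lgc T_2+\lgc{KC}$, unless $\psp=\np$ and some further
collapses occur. It rests on an analysis of extension rules, which are shown equivalent to a special case of classical
interpolation. The paper leaves open whether the hypotheses can be removed, or whether this is as hard as a classical
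lower bound.

We settle this alternative. For the basic logics of bounded branching, $\EF$ simulates $\SF$ only for the trivial
reason that \emph{all} tautologies have short $\EF$ proofs. That happens exactly when classical $\EF$ is polynomially
bounded and $\psp$ has what we call mergeable certificates, a property which follows from $\psp\sset\ppoly$. So we do
not remove all hypotheses from the theorem of~\cite{bb}. We replace them with one that is necessary and sufficient,
and show that proving it would solve a major classical problem. Beyersdorff, Bonacina, Chew, and Pich~\cite{BBCP}
found a similar situation for extended Frege proofs of quantified Boolean formulas.

The obstacle does not apply to every logic of bounded branching. Adding one axiom to $\lgc T_k$, we get logics for
which a counting argument gives an exponential separation outright. As far as we know, these are the first
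unconditional separations of $\EF$ from $\SF$ in logics of bounded branching. Finally, we show that the special case
of interpolation from~\cite{bb} is as hard as the general one.

The main new tool is an upper bound. With polynomially many instances of the bounded branching axiom, an $\EF$ proof
can name the immediate successors of a suitably maximal point, and so run a bottom-up computation on a Kripke model.
Counting persistent formulas to locate such points is in the spirit of the bounded-width simulations in~\cite{sfef}.
In the other direction, we adapt the tautologies of~\cite{bb}, and recast its analysis of proofs as a local
consistency condition.

Section~\ref{sec:prel} contains preliminaries, and Section~\ref{sec:sum} states the results. We extract certificates
from proofs in Section~\ref{sec:extract}, and turn certificates into proofs in Section~\ref{sec:sim}.
Section~\ref{sec:main} treats superintuitionistic and confluent logics and completes the characterization. The
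unconditional separation is in Section~\ref{sec:uncond}, interpolation in Section~\ref{sec:itp}, and open problems in
Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prel}

We follow the notation of~\cite{bb}, and cite its statements by their numbers in the arXiv version. For background on
the logics, see~\cite{CZ}. All logics are finitely axiomatizable, and they are either superintuitionistic or normal
extensions of~$\lgc{K4}$.

\subsection{Logics}

Put $\boxdot\fii=\fii\land\Box\fii$ and $\diadot\fii=\neg\boxdot\neg\fii$. The modal and intuitionistic axioms of
branching at most~$k$ are
\begin{gather*}
\tag{$\lgc{BB}_k$}
\Box\Bigl[\LOR_{i\le k}\Box\Bigl(\boxdot\fii_i\to\LOR_{j\ne i}\boxdot\fii_j\Bigr)\to\LOR_{i\le k}\boxdot\fii_i\Bigr]
\to\LOR_{i\le k}\Box\LOR_{j\ne i}\boxdot\fii_j,\\
\tag{$\lgc T_k$}
\Bigl[\LOR_{i\le k}\Bigl(\fii_i\to\LOR_{j\ne i}\fii_j\Bigr)\to\LOR_{i\le k}\fii_i\Bigr]\to\LOR_{i\le k}\fii_i.
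\end{gather*}
A finite frame validates them iff each cluster has at most $k$ immediate successor clusters. It validates $\lgc{S4}$
iff it is reflexive, $\lgc{GL}$ iff it is irreflexive, and the axiom $\lgc{Grz}$,
$\Box(\Box(\fii\to\Box\fii)\to\fii)\to\Box\fii$, iff all its clusters are singletons. The confluence axiom $\lgc{.2}$,
$\dia\boxdot\fii\to\Box\diadot\fii$, holds in finite frames with a unique final cluster. Its intuitionistic
counterpart $\lgc{KC}$ is $\neg\fii\lor\neg\neg\fii$.

\begin{Def}
The \emph{basic} logics are $\lgc T_k$, $\lgc T_k+\lgc{KC}$, $L_0\oplus\lgc{BB}_k$, and
$L_0\oplus\lgc{BB}_k\oplus\lgc{.2}$, where $k\ge2$ and $L_0\in\{\lgc{K4},\lgc{S4},\lgc{GL},\lgc{K4Grz},\lgc{S4Grz}\}$.
A logic is \emph{low} if it is contained in $\lgc{S4.2GrzBB_2}$, $\lgc{GL.2BB_2}$, or $\lgc T_2+\lgc{KC}$.
\end{Def}
Every basic logic is low. We use the G\"odel translation in the form $\T(p)=\boxdot p$, $\T(\bot)=\bot$, and
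$\T(\alpha\circ\beta)=\boxdot(\T(\alpha)\circ\T(\beta))$ for $\circ\in\{\land,\lor,\to\}$. Over $\lgc{S4}$, it is
equivalent to the usual one by short proofs. The least modal companion $\tau L$ of a superintuitionistic logic~$L$ is
axiomatized over $\lgc{S4}$ by the translations of the axioms of~$L$. We have $\tau\lgc T_k=\lgc{S4BB}_k$ and
$\tau(\lgc T_k+\lgc{KC})=\lgc{S4.2BB}_k$.

Let $S$ be a finite set of modal formulas closed under subformulas. The \emph{state} of a point~$x$ of a model is
$\{\psi\in S:x\vDash\boxdot\psi\}$. By a \emph{cluster}~$C$ we mean one irreflexive point, or a nonempty finite set of
reflexive points, with a valuation at each point. Given $E\sset S$, we evaluate $S$ in~$C$ by declaring $\Box\psi$
true iff $\psi\in E$ and, if $C$ is reflexive, $\psi$ is true throughout~$C$. Put
\[\step(E,C)=\{\psi\in E:\psi\text{ is true throughout }C\}.\]
If $C$ is placed below rooted models whose roots have states $D_1,\dots,D_r$ ($r\ge0$), then its points have the state
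$\step(S\cap\bigcap_iD_i,C)$.

\subsection{Proof systems}

A system $P$ \emph{simulates} $Q$ if $Q$-proofs can be replaced by at most polynomially larger $P$-proofs. Otherwise,
$Q$ has \emph{superpolynomial speed-up} over~$P$. The speed-up is \emph{exponential} if, for some $\varepsilon>0$,
infinitely many formulas have a $Q$-proof of some size~$s$ but no $P$-proof of size $2^{s^\varepsilon}$. A system is
\emph{p-bounded} if all its tautologies have polynomial-size proofs.

We work with the circuit versions $\CF$ and $\SCF$ of $\EF$ and~$\SF$, and identify circuits that unfold to the same
formula. This makes no difference: a circuit can be efficiently replaced by a formula whose $\EF$ and $\SF$ proofs are
interconvertible in polynomial time with its own $\CF$ and $\SCF$ proofs \cite[Lemmas 2.5, 2.6, and \S8]{bb}.
\emph{Short} means of polynomial size. Instances of a fixed valid schema have short proofs.

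A circuit is \emph{positive} if it contains neither $\neg$ nor~$\bot$. For an intuitionistic circuit~$\alpha$, let
$\alpha^L$ be $\alpha$ if $L$ is superintuitionistic, and $\T(\alpha)$ if $L$ is modal.

\begin{Fact}\label{fact}
\begin{enumerate}
\item[(i)] For any $L$, an $\sys\IPC\SCF$ proof of~$\alpha$ can be converted in polynomial time to an $\sys L\SCF$
proof of~$\alpha^L$.
\item[(ii)] If $L$ is low, there is $\ob L\in\{\lgc{GLBB_2},\lgc{S4GrzBB_2}\}$ such that for positive~$\alpha$, every
$\sys L\CF$ proof of $\alpha^L$ yields an at most polynomially larger $\sys{\ob L}\CF$ proof of $\T(\alpha)$.
\end{enumerate}
\end{Fact}
Part~(i) is \cite[Lemma~8.2]{bb}, followed by replacing $\Box$ with~$\boxdot$. Part~(ii) is
\cite[Thm.~7.4, Ex.~7.8]{bb} for modal~$L$, and \cite[Lemmas 8.11, 8.2]{bb} otherwise. It is the only property of low
logics that we use.

We write $\Th_u(\vec a)$ for the usual monotone circuit saying that at least $u$ of the~$\vec a$ are true, and
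$\vec a\smallsetminus a_i$ for the list without~$a_i$. The elementary properties of $\Th_u$ have polynomial-time
constructible $\sys\CPC\CF$ proofs.

\subsection{Certificates}

A \emph{rule} is a Boolean circuit $R(x,y,z)$ with three $n$-bit inputs. It generates the sets
\[G_0=\{0^n\},\qquad G_{j+1}=\{a\in\two^n:\exists b,c\in G_j\ R(a,b,c)\}.\]

\begin{Def}\label{def:cert}
A \emph{certificate system} of depth~$d$ for~$R$ consists of a string $w_0\in\two^m$ and circuits $V_j$, $F_j$, $M_j$
($j\le d$) such that for all $a,b,c\in\two^n$ and $w,w'\in\two^m$:
\begin{enumerate}
\item[(C1)] $V_0(0^n,w_0)$.
\item[(C2)] If $j<d$, $V_j(b,w)$, $V_j(c,w')$, and $R(a,b,c)$, then $V_{j+1}(a,F_j(a,b,c,w,w'))$.
\item[(C3)] If $V_j(a,w)$ and $V_j(a,w')$, then $w''=M_j(a,w,w')$ satisfies $V_j(a,w'')$, $w''\le w$, and $w''\le w'$,
in the bitwise order.
\item[(C4)] If $V_j(a,w)$, then $a\in G_j$.
\end{enumerate}
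We say that \emph{$\psp$ has mergeable certificates} if for all $R$ and~$d$, there is such a system of size
$(|R|+n+d)^{O(1)}$.
\end{Def}
Thus membership in $G_j$ has witnesses that can be updated along a derivation without growing. Condition~(C3) is
automatic when witnesses are unique.

\begin{Lem}\label{lem:mc}
If $\psp\sset\ppoly$, then $\psp$ has mergeable certificates. If it has them, then every $\psp$ language reduces to a
$\mathrm{PLS}$ problem by polynomial-size circuits.
\end{Lem}
\begin{proof}
The relation $a\in G_j$, with $j$ in unary, is decidable in alternating polynomial time. If it has small circuits,
they serve as~$V_j$ with $m=0$.

The second claim uses the depth-first argument of~\cite{HMR}. For each length, take a rule that derives triples
$(\Phi,\rho,b)$, where $\Phi$ is a prenex QBF of that length, $\rho$ assigns an initial segment of its variables, and
$b$ is the resulting truth value. Triples with a total~$\rho$ are derived from~$0^n$, and the others from their two
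children. A feasible solution for~$\Phi$ is a list of certified triples for the maximal subtrees covering an initial
segment of the leaves, and its value is the number of covered leaves. Its neighbour adds the next leaf and combines
siblings by~(C2). A local optimum is a certified triple for the root, which is correct by~(C4).
\end{proof}

\section{Summary of main results}\label{sec:sum}

\begin{Thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\sys L\EF$ simulates $\sys L\SF$ for some low logic~$L$.
\item[(b)] $\sys L\EF$ is p-bounded for some basic logic~$L$.
\item[(c)] $\sys L\EF$ is p-bounded for every basic logic~$L$.
\item[(d)] $\sys\CPC\EF$ is p-bounded, and $\psp$ has mergeable certificates.
\end{enumerate}
\end{Thm}
Hence $\SF$ has superpolynomial speed-up over $\EF$ in all low logics if and only if (d) fails. Every hypothesis
sufficient for this conclusion, including those of \cite[Thm.~3.2]{bb}, implies the failure of~(d).

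\begin{Cor}\label{cor:main}
\begin{enumerate}
\item[(i)] $\SF$ has superpolynomial speed-up over $\EF$ in every low logic if $\sys\CPC\EF$ is not p-bounded, or
$\psp\ne\np$, or some $\psp$ language has no nonuniform reduction to $\mathrm{PLS}$.
\item[(ii)] If $\sys L\EF$ is not p-bounded for some basic~$L$, in particular if it does not simulate $\sys L\SF$,
then $\sys\CPC\EF$ is not p-bounded or $\psp\nsubseteq\ppoly$.
\end{enumerate}
\end{Cor}
This follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:mc}, and the $\psp$-hardness of $\lgc{K4BB_2}$
\cite[Thm.~2.12]{bb}. The theorem also has a quantitative form: the speed-up is as large as the worst-case length of
$\EF$ proofs allows.

\begin{Thm}\label{thm:quant}
Let $L$ be low and $L'$ basic. From an $L'$-tautology~$\fii$, we can construct in polynomial time a formula $\fii^*$
and its $\sys L\SF$ proof, such that if $\fii^*$ has an $\sys L\EF$ proof of size~$s$, then $\fii$ has an
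$\sys{L'}\EF$ proof of size $(s+|\fii|)^{O(1)}$.
\end{Thm}
Thus an exponential lower bound on $\EF$ in any basic logic gives an exponential speed-up in every low logic. The same
is true of a lower bound on $\sys\CPC\EF$, by Lemma~\ref{lem:class}. For suitable logics, no hypothesis is needed:

\begin{Thm}\label{thm:uncond}
For every $k\ge2$, there is a logic $L\supseteq\lgc T_k$, with $L\sset\lgc T_{k-1}$ if $k\ge3$, and formulas $\fii_n$
with $O(n)$ symbols that have polynomial-time constructible $\sys L\SF$ proofs, but need $\Omega(2^n)$ lines in
$\sys L\EF$. The modal logic $\tau L$ also has exponential speed-up of $\SF$ over~$\EF$.
\end{Thm}
The last result strengthens \cite[Thm.~3.1]{bb}. Its notation is recalled in Section~\ref{sec:itp}.

\begin{Thm}\label{thm:itp}
Let $k\ge t\ge2$, $*\in\{\bullet,\circ\}$, and $L=L_0\oplus\lgc{BB}_k$, where $L_0$ is $*$-extensible. Then
\[\Dec(\Ext^*_t,\sys L\CF)\equiv_s\Dec(\mathrm V_t,\sys{\lgc T_k}\CF)\equiv_s\Dec(\Itp_t,\sys\CPC\CF),\]
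and the three corresponding proof-construction problems are equivalent as well.
\end{Thm}

\section{Certificates from proofs}\label{sec:extract}

We begin with a variant of the tautologies of \cite[Lemmas 4.4 and~8.14]{bb}. It is important that we do not pass to
prenex form: the certificate of a string must not depend on what will be derived from it later.

A \emph{quantified circuit} $\Psi$ is built from literals by $\land,\lor,\exists,\forall$. We assume that no variable
is both free and bound, and that no two nested quantifiers bind the same variable. Let $\ob\Psi$ be the negation
of~$\Psi$, pushed down to the literals. Give each variable $u$ a partner~$u'$, and define a positive intuitionistic
circuit $\Psi^I$ as follows: $u^I=u$, $(\neg u)^I=u'$, the translation commutes with $\land$ and~$\lor$, and
\[(\forall u\,\Psi)^I=(u\lor u'\to\Psi^I),\qquad(\exists u\,\Psi)^I=(u\to\Psi^I)\lor(u'\to\Psi^I).\]
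Put
\[\Delta_\Psi=\ET_{u\text{ free in }\Psi}(u\lor u')\to\Psi^I\lor\ob\Psi{}^I,\]
omitting the antecedent if it is empty.

\begin{Lem}\label{lem:sf}
The circuits $\Delta_\Psi$ have polynomial-time constructible $\sys\IPC\SCF$ proofs.
\end{Lem}
\begin{proof}
We treat the gates of~$\Psi$ in order. Literals, $\land$, and~$\lor$ are immediate. By symmetry, it remains to
consider $\Psi=\exists u\,\Psi_0$. Let $\eta$ be the antecedent of~$\Delta_\Psi$. Substitute $\top$ for~$u$
in~$\Delta_{\Psi_0}$, and use the short proofs of $\alpha(u/\top)\to(u\to\alpha)$. This gives
\[\eta\to(u\to\Psi_0^I)\lor(u\to\ob\Psi{}_0^I).\]
The same holds with $u'$ in place of~$u$, and the two implications together give~$\Delta_\Psi$.
\end{proof}

Fix $\ob L\in\{\lgc{GLBB_2},\lgc{S4GrzBB_2}\}$, axiomatized by finitely many schemata, modus ponens, and
necessitation, and fix an $\sys{\ob L}\CF$ proof~$\pi$. Let $S$ consist of the subcircuits of~$\pi$ and the variables
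mentioned below. A \emph{tree model} is a model on a finite tree in which each node has at most two children. Its
points are all irreflexive if $\ob L=\lgc{GLBB_2}$, and all reflexive otherwise. Thus it is an $\ob L$-model.

Let $\mathcal A$ consist of the axioms of~$\ob L$ and the formulas $p\to q$, $\Box p$, $\boxdot p$, and
$\boxdot(\boxdot p\circ\boxdot q)$ for $\circ\in\{\land,\lor,\to\}$. Call $D\sset S$ \emph{legal} if for each
$\alpha\in\mathcal A$ and each substitution~$\sigma$ with $\sigma\alpha\in S$, there is a tree model whose root~$x$
satisfies
\[x\vDash\boxdot\beta\iff\sigma\beta\in D\qquad\text{for all subformulas $\beta$ of }\alpha.\]
Legality is a conjunction of $O(|S|)$ conditions, each involving a bounded number of bits of~$D$.

For a set of variables~$X$, let $C_X$ be a single point, reflexive or not as in tree models, at which exactly the
variables from~$X$ are true. Put
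\[D_X=\step(S,C_X),\qquad J(D_0,D_1,X)=\step(D_0\cap D_1,C_X).\]
These are computed by small circuits. If $\T(\alpha)\in S$, we write $D\Vdash\alpha$ for $\T(\alpha)\in D$.

\begin{Lem}\label{lem:legal}
\begin{enumerate}
\item[(i)] $D_X$ is legal, and its set of variables is~$X$.
\item[(ii)] If $D_0$ and $D_1$ are legal and $X\sset D_0\cap D_1$, then $J(D_0,D_1,X)$ is a legal subset of
$D_0\cap D_1$, and its set of variables is~$X$.
\item[(iii)] A legal set $D$ contains all lines of~$\pi$. Moreover, $D\Vdash p$ iff $p\in D$, and the relation
$D\Vdash{}$ commutes with $\land$ and~$\lor$ and is closed under modus ponens.
\end{enumerate}
\end{Lem}
\begin{proof}
(ii): Given $\alpha$ and~$\sigma$, take tree models witnessing the condition for $D_0$ and~$D_1$. Join them by a new
root, where $p$ is true iff $\sigma p$ is true in~$C_X$, evaluated with $E=D_0\cap D_1$. By induction, a subformula
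$\beta$ of~$\alpha$ holds at this root iff $\sigma\beta$ is true in~$C_X$. Hence the new model witnesses the condition
for $J(D_0,D_1,X)$. The other claims are clear, and (i) is the same argument with no successors.

(iii): States of tree models contain the axioms and are closed under modus ponens and necessitation. By legality, the
same holds for the instances used in~$\pi$. The remaining claims are read off the last four formulas of~$\mathcal A$
in the same way.
\end{proof}

Write $[x:=a]=\{x_i:a_i=1\}\cup\{x'_i:a_i=0\}$.

\begin{Lem}\label{lem:counter}
Suppose that $\T(\Psi^I)\in S$ and $\Psi(x)$ is false at~$a$. Let $X$ be the union of $[x:=a]$ and a set of variables
that neither occur in~$\Psi$ nor are partners of its variables. Then there is a legal $D\supseteq X$ such that
$D\nVdash\Psi^I$.
\end{Lem}
\begin{proof}
By induction on~$\Psi$. For a literal, take~$D_X$. For a conjunction, use a false conjunct. For $\forall u\,\Psi_0$,
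use $\Psi_0$ with $X\cup\{u\}$ or $X\cup\{u'\}$, according to which value falsifies~$\Psi_0$. For a disjunction, take
$J(D_0,D_1,X)$, where $D_0$ and $D_1$ work for the disjuncts. For $\exists u\,\Psi_0$, do the same with sets that work
for $\Psi_0$ with $X\cup\{u\}$ and with $X\cup\{u'\}$.
\end{proof}

The next lemma turns a classical lower bound into a separation by attaching an unprovable disjunct. A similar device
is used for linear logics in~\cite{AT}.

\begin{Lem}\label{lem:class}
Let $\fii(x)$ be a classical tautology in negation normal form, and $\Psi=\forall x\,\fii$. If $\pi$ proves
$\T(\Delta_\Psi)$, then $\fii$ has a $\sys\CPC\CF$ proof of size $|\pi|^{O(1)}$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:counter}, fix a legal $D^*\nVdash\ob\Psi{}^I$. For an assignment~$a$, put $D(a)=D_{[x:=a]}$ and
$D'(a)=J(D^*,D(a),\varnothing)$. The set $D'(a)$ is legal, so it forces $\Psi^I\lor\ob\Psi{}^I$. As it is contained
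in~$D^*$, it forces $\Psi^I$. Then $D(a)\Vdash\Psi^I$, whence $D(a)\Vdash\fii^I$, and $\fii(a)$ is true.

The bits of $D(a)$ and $D'(a)$ are small circuits in~$a$, and the argument is a short $\CF$ proof about these
circuits. Indeed, each legality condition for $D(a)$ is an instance of a tautology of bounded size, and the
corresponding condition for $D'(a)$ follows from those for $D^*$ and $D(a)$ by another such instance. After that, we
spend one inference of bounded size on each line of~$\pi$ and each gate of~$\Psi$.
\end{proof}

Now let $R$ be a rule, written in negation normal form without constants. Using disjoint $n$-tuples of variables
$x^j,y^j,z^j$, define
\begin{align*}
\Gamma_0&=\ET_{i<n}\neg x^0_i,\\
\Gamma_{j+1}&=\exists y^j\,\exists z^j\,\bigl(R(x^{j+1},y^j,z^j)\land\exists x^j\,(x^j=y^j\land\Gamma_j)
\land\exists x^j\,(x^j=z^j\land\Gamma_j)\bigr).
\end{align*}
The two occurrences of $\Gamma_j$ are shared, so these circuits have polynomial size. Clearly, $\Gamma_j(a)$ holds iff
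$a\in G_j$.

\begin{Prop}\label{prop:extract}
If $\T(\Delta_{\Gamma_d})$ is a line of~$\pi$, there are circuits of size $(|\pi|+n)^{O(1)}$ satisfying
\textup{(C1)--(C3)} for $R$ and~$d$. They satisfy \textup{(C4)} for each~$j$ such that $\T(\Delta_{\Gamma_j})$ is a
line of~$\pi$.
\end{Prop}
\begin{proof}
Certificates are subsets of~$S$. Let $X_j(a)$ consist of $[x^j:=a]$ together with all the variables
$y^l,z^l,x^{l+1}$ for $j\le l<d$ and all their partners. Let $V_j(a,D)$ say that $D$ is legal, its set of variables
is $X_j(a)$, and $D\nVdash\ob\Gamma{}_j^I$. Then (C1) holds with $w_0=D_{X_0(0^n)}$, and (C3) holds with
$M_j(a,D,D')=J(D,D',X_j(a))$.

For (C2), assume $V_j(b,D_0)$, $V_j(c,D_1)$, and $R(a,b,c)$. Obtain $X_y$ from $X_j(b)$ by cutting down the variables
$y^j$ and their partners to $[y^j:=b]$, and put $D_y=J(D_0,D_0,X_y)$. This set forces each $x^j_i\lor(x^j_i)'$, but
neither $(x^j\ne y^j)^I$ nor $\ob\Gamma{}_j^I$. Therefore
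\[D_y\nVdash\bigl(\forall x^j\,(x^j\ne y^j\lor\ob\Gamma_j)\bigr)^I.\]
Define $D_z$ from $D_1$, $c$, and~$z^j$ in the same way. Both $D_y$ and $D_z$ contain
\[X=X_{j+1}(a)\cup[y^j:=b]\cup[z^j:=c].\]
The set $D=J(D_y,D_z,X)$ forces the antecedents coming from the quantifiers $\forall y^j\,\forall z^j$ of
$\ob\Gamma_{j+1}$. It forces none of the three disjuncts that follow them: the first because $R(a,b,c)$ is true, and
the others because $D\sset D_y\cap D_z$. Thus $D\nVdash\ob\Gamma{}_{j+1}^I$, and we let $F_j$ output
$J(D,D,X_{j+1}(a))$.

For (C4), assume $V_j(a,D)$ and $a\notin G_j$. Lemma~\ref{lem:counter} gives a legal $D^*\supseteq[x^j:=a]$ with
$D^*\nVdash\Gamma_j^I$. Then $J(D,D^*,[x^j:=a])$ is legal and forces the antecedent of $\Delta_{\Gamma_j}$, but
neither disjunct of its conclusion. This contradicts Lemma~\ref{lem:legal}(iii).
\end{proof}

\section{Proofs from certificates}\label{sec:sim}

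In this section, $L=L_0\oplus\lgc{BB}_k$ is a basic modal logic, and $S$ is the set of subcircuits of a modal
circuit~$\fii$ in variables $p_0,\dots,p_{h-1}$. \emph{We assume that $\sys\CPC\CF$ is p-bounded}, so that every
classical inference has a short proof. The assumption will be removed in the proof of Theorem~\ref{thm:quant}.

We describe $\sys L\CF$ derivations as arguments about a point and its successors. Each stands for polynomially many
classical inferences, instances of axioms, and passages from $\ET_i\alpha_i\to\beta$ to $\ET_i\Box\alpha_i\to\Box\beta$.
A circuit $\alpha$ is \emph{persistent} if $\alpha\to\Box\alpha$ has a short proof. This holds for all circuits
$\Box\theta$ and $\boxdot\theta$, and for monotone combinations of persistent circuits.

\begin{Lem}\label{lem:transfer}
For any Boolean circuit~$B$ and modal circuits $\gamma,\vec a,\vec e$, there are short proofs of
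\[\ET_i\bigl[(e_i\to\Box(\gamma\to a_i))\land(\neg e_i\to\Box(\gamma\to\neg a_i))\bigr]\land B(\vec e)
\to\Box(\gamma\to B(\vec a)),\]
and likewise with $\boxdot$ in place of~$\Box$.
\end{Lem}
\begin{proof}
By induction on the gates of~$B$, simultaneously for each gate and its negation.
\end{proof}

A cluster is \emph{allowed} if it is an $L_0$-frame. We represent it by a reflexivity bit and a list of at most
$|S|+1$ valuations, identifying equal ones. The next lemma is the core of the argument. It finds maximal points
outside an upper set~$\delta$, and names their cluster and at most $k$ of their successors.

\begin{Lem}\label{lem:step}
Let $\delta$ be persistent, and let $\vec a$ be a list of persistent circuits that includes $\boxdot\psi$ for each
$\psi\in S$. By adding $(|S|+|\vec a|)^{O(1)}$ gates, where $|\vec a|$ is the length of the list, we can construct a
circuit~$\kappa$, a list of circuits~$\vec b$, and Boolean circuits in~$\vec b$ that describe a number $r\le k$,
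vectors $\vec e^{\,1},\dots,\vec e^{\,r}$, and a cluster~$C$, with the following properties. There are short proofs of
$\kappa\to\neg\delta$ and $\neg\delta\to\diadot\kappa$, and short proofs that $\kappa$ implies:
\begin{enumerate}
\item[(i)] $B(\vec b)\to\boxdot(\neg\delta\to B(\vec b))$, for any given Boolean circuit~$B$;
\item[(ii)] $\Box(\delta\to a_i)\eq\ET_{j=1}^re^j_i$, for each~$i$;
\item[(iii)] $\Box(\delta\to B(\vec a))\to\ET_{j=1}^rB(\vec e^{\,j})$, for any given Boolean circuit~$B$;
\item[(iv)] $C$ is allowed, and $\{\psi\in S:\boxdot\psi\}=\step(E,C)$, where
$E=\{\psi\in S:\Box(\delta\to\boxdot\psi)\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
A \emph{test} is a conjunction of at most $k+2$ circuits of the forms $\neg a_i$, $\neg\Th_u(\vec a)$, and
$\neg\Th_u(\vec a\smallsetminus a_i)$. There are polynomially many tests, and their negations are persistent. For
$\psi\in S\cup\{\bot\}$ and $i<h$, define
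\[\rho_{\psi,0}=\neg\delta\land\neg\psi,\qquad v^\psi_i=\diadot(\rho_{\psi,i}\land p_i),\qquad
\rho_{\psi,i+1}=\rho_{\psi,i}\land(p_i\eq v^\psi_i).\]
Let $\vec b$ list $\Box\theta$ and $\boxdot\theta$ for all $\theta\in S$ and all $\theta$ of the forms
\[\delta,\quad\delta\lor p_i,\quad\delta\lor\neg p_i,\quad\neg\rho_{\psi,0},\quad\neg(\rho_{\psi,i}\land p_i),\quad
\neg(\delta\land\gamma),\quad\delta\land\gamma\to a_i,\quad\delta\land\gamma\to\neg a_i,\]
where $\gamma$ is a test. Put
\[\kappa=\neg\delta\land\ET_i\bigl(b_i\lor\Box(\delta\lor\neg b_i)\bigr).\]
Then (i) is an instance of Lemma~\ref{lem:transfer}. If $\neg\delta\land\neg\kappa\land\Th_u(\vec b)$ holds, then
some false $b_i$ is true at a successor satisfying~$\neg\delta$, and by persistence, $\Th_{u+1}(\vec b)$ holds there.
Downward induction on~$u$ thus proves $\neg\delta\land\Th_u(\vec b)\to\diadot\kappa$, and we take $u=0$. From now on,
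we argue at a point satisfying~$\kappa$.

\emph{Naming successors.} Call a condition $\gamma$ \emph{live} if $\dia(\delta\land\gamma)$. We claim:
\begin{equation}\label{eq:php}
\text{if tests $\gamma_0,\dots,\gamma_k$ are live, then $\gamma_i\land\gamma_j$ is live for some $i\ne j$.}
\end{equation}
Suppose not, and consider $\lgc{BB}_k$ for the persistent circuits $\fii_i=\delta\land\ET_{j\ne i}\neg\gamma_j$. A
successor satisfying~$\delta$ satisfies some~$\fii_i$. A successor satisfying $\delta\land\gamma_i$ satisfies $\fii_i$
and no other~$\fii_j$. By~(i), a successor satisfying $\neg\delta$ sees such a point for every~$i$, so it refutes each
$\Box(\boxdot\fii_i\to\LOR_{j\ne i}\boxdot\fii_j)$. Hence the antecedent of $\lgc{BB}_k$ holds. Its conclusion fails,
because all $\gamma_i$ are live. This proves~\eqref{eq:php}.

A live test $\gamma$ is \emph{isolating} if there is no~$j$ such that $\gamma\land a_j$ and $\gamma\land\neg a_j$ are
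both live. It then \emph{names} the vector with entries $e^\gamma_j=\Box(\delta\land\gamma\to a_j)$. Two isolating
tests whose conjunction is live name the same vector. By~\eqref{eq:php}, at most $k$ distinct vectors are named. Let
$\vec e^{\,1},\dots,\vec e^{\,r}$ list them in order of first appearance. If $B(\vec e^{\,\gamma})$ is false, then
$\Box(\delta\land\gamma\to\neg B(\vec a))$ by Lemma~\ref{lem:transfer}. Since $\gamma$ is live, this gives~(iii).

The left-to-right implication in (ii) is clear. For the converse, let $\neg a_i$ be live. Take the least~$u$ such that
$\gamma_0=\neg a_i\land\neg\Th_{u+1}(\vec a)$ is live. At each successor satisfying $\delta\land\gamma_0$, exactly $u$
of the~$\vec a$ are true. If $\gamma_l$ is live but not isolating, as witnessed by~$j$, put
\[\gamma_{l+1}=\gamma_l\land\neg a_j,\qquad\gamma'_l=\gamma_l\land\neg\Th_u(\vec a\smallsetminus a_j).\]
At successors satisfying~$\delta$, the test $\gamma'_l$ is equivalent to $\gamma_l\land a_j$. So both new tests are
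live. If this went on for $k$ steps, the tests $\gamma'_0,\dots,\gamma'_{k-1},\gamma_k$ would
contradict~\eqref{eq:php}. Thus some $\gamma_l$ is isolating, and it names a vector whose $i$th entry is~$0$. As $k$
is constant, this argument has polynomially many cases.

\emph{Naming the cluster.} Let $C$ list the valuations $v^\psi$ for those $\psi\in S\cup\{\bot\}$ that satisfy
$\diadot\rho_{\psi,0}$. It includes~$v^\bot$. Declare $C$ reflexive iff $\dia\neg\delta$. We have
$\diadot\rho_{\psi,i}\to\diadot\rho_{\psi,i+1}$: if $v_i^\psi$ is true, use its witness, and otherwise $v_i^\psi$
stays false at all successors, so the old witness works. Hence for each $v^\psi\in C$, the current point or one of its
successors satisfies $\neg\delta\land\neg\psi$ and has the valuation~$v^\psi$.

Write $\psi\in S$ as a Boolean circuit $\hat\psi(\vec p,\vec b)$ in its variables and its outermost boxed subcircuits.
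By~(i), the value of $\hat\psi(v^\chi,\vec b)$ at the current point equals the value of $\psi$ at the witness
for~$v^\chi$. Moreover, if $\psi\in E$ and $\neg\boxdot\psi$, then $\diadot\rho_{\psi,0}$. It follows that
\begin{equation}\label{eq:state}
\boxdot\psi\iff\psi\in E\text{ and }\hat\psi(v,\vec b)\text{ for all }v\in C.
\end{equation}
If $\Box\delta$, then $\Box\psi$ holds iff $\psi\in E$. If $\dia\neg\delta$, then
\begin{equation}\label{eq:refl}
\Box\theta\eq\boxdot\theta\qquad\text{for each $\Box\theta$ in the list }\vec b,
\end{equation}
since $\Box\theta$ gives $\boxdot\theta$ at a successor satisfying~$\neg\delta$, and (i) applies. In both cases, the
circuits $\Box\psi$ obey the recursion that defines truth in~$C$. By induction on~$\psi$, the value of $\psi$ at
$v\in C$ is $\hat\psi(v,\vec b)$, and \eqref{eq:state} gives the equality in~(iv).

It remains to see that $C$ is an allowed cluster. If two of its valuations differ at~$p_i$, then
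\begin{equation}\label{eq:two}
\diadot(\neg\delta\land p_i)\land\diadot(\neg\delta\land\neg p_i),
\end{equation}
which implies $\dia\neg\delta$. Thus an irreflexive $C$ is a single point. If $L\supseteq\lgc{S4}$, then $\neg\delta$
implies $\dia\neg\delta$. If $L\supseteq\lgc{GL}$, then $\dia\neg\delta$ would imply
$\dia(\neg\delta\land\Box\delta)$, contrary to~(i). Finally, assume that $L$ contains $\lgc{Grz}$, and that
\eqref{eq:two} holds. By \eqref{eq:refl} and~(i), the current point and all its successors satisfying $\neg\delta$
satisfy \eqref{eq:two} with $\dia$ in place of~$\diadot$. For $\theta=\delta\lor p_i$, every successor refuting
$\theta$ then sees a point satisfying $\theta\land\neg\Box\theta$. So $\lgc{Grz}$ gives $\Box\theta$, a contradiction.
\end{proof}

Next, we put certificates in a form that can be stored in persistent circuits.

\begin{Lem}\label{lem:rule}
Let $\fii$ be valid in all finite $L$-frames. We can construct in polynomial time a rule~$R$ and a number
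$d=O(|S|)$ such that $1^n\notin G_d$ and the following holds. Given circuits satisfying \textup{(C1)--(C3)} and
$\forall w\,\neg V_d(1^n,w)$, there are polynomially larger circuits $\Val$ and $\Next$, working with vectors
$s\in\two^N$ whose first $|S|$ bits code a set $D(s)\sset S$, such that:
\begin{enumerate}
\item[(V1)] $\Val(s)$ implies $\fii\in D(s)$.
\item[(V2)] If $0\le r\le k$, $\Val(s^1),\dots,\Val(s^r)$, and $C$ is allowed, then $s=\Next(s^1,\dots,s^r,C)$
satisfies $\Val(s)$, $s\le s^i$ for all~$i$, and $D(s)=\step(S\cap\bigcap_iD(s^i),C)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Code pairs $(i,E)$ and triples $(i,E,C)$ by $n$-bit strings other than~$1^n$, where $i\le k$, $E\sset S$, and $C$ is
an allowed cluster. Let $0^n$ code $(0,S)$. The rule $R$ permits the following inferences, where a single premise is
used twice:
\begin{itemize}
\item from any string, infer the same string;
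\item from $(i,E)$ and $(1,D)$, where $i<k$, infer $(i+1,E\cap D)$;
\item from $(i,E)$ infer $(i,E,C)$, and from $(i,E,C)$ infer $(1,\step(E,C))$;
\item from $(1,D)$, where $\fii\notin D$, infer $1^n$.
\end{itemize}
By induction, if $(i,E)$ or $(i,E,C)$ is derivable, then $E$ is the intersection of $i$ states of roots of finite
$L$-models. Hence $1^n$ is not derivable.

Put $d=(k+2)(|S|+1)+1$ and $j(D)=(k+2)(|S\smallsetminus D|+1)$. Call a pair $(D,w)$ \emph{valid} if
$V_{j(D)}((1,D),w)$. By the first inference and~(C2), we can move a certificate to any higher level. A valid pair with
$\fii\notin D$ would therefore give a certificate for $1^n$ at level~$d$, which is impossible.

Given valid pairs $(D_i,w_i)$, $1\le i\le r$, and~$C$, put $D=\step(S\cap\bigcap_iD_i,C)$. If $D_i=D$ for some~$i$,
merge the $w_i$ for all such~$i$ by~(C3). Otherwise, $j(D_i)\le j(D)-(k+2)$ for all~$i$. We can then derive $(1,D)$
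from $(0,S)$ and the $(1,D_i)$ in at most $k+2$ levels, and compute a certificate by (C1) and~(C2). In either case we
get a valid pair $(D,w)$ such that $w\le w_i$ whenever $D_i=D$.

Code $(D,w)$ by $s=(D,w^0,\dots,w^{|S|})$, where $w^l$ is $0^m$, $w$, or~$1^m$ according as $l$ is less than, equal
to, or greater than $|S\smallsetminus D|$. Let $\Val$ recognize the codes of valid pairs, and let $\Next$ perform the
computation above. If $D\subsetneq D_i$, then $s\le s^i$ holds regardless of the certificates. If $D=D_i$, it holds
because $w\le w_i$.
\end{proof}

\begin{Prop}\label{prop:sim}
In the situation of Lemma~\ref{lem:rule}, $\fii$ has an $\sys L\CF$ proof of size polynomial in $|\fii|$ and the size
of the given circuits.
\end{Prop}
\begin{proof}
We attach valid vectors to larger and larger upper sets. For $u\le N+1$, we define a persistent circuit $\delta_u$ and
a vector $s^u$ of $N$ persistent circuits. The first $|S|$ entries of $s^u$ are always the circuits $\boxdot\psi$,
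$\psi\in S$. We call the other entries \emph{auxiliary}. We give short proofs of:
\begin{enumerate}
\item[(I1)] $\delta_u\to\Val(s^u)$;
\item[(I2)] if $\neg\delta_u$, then at least $u$ entries of $s^u$ are false;
\item[(I3)] $\neg s^u_i\to\diadot(\delta_u\land\neg s^u_i)$, for auxiliary~$i$.
\end{enumerate}
For $u=N+1$, (I2) gives $\delta_u$, and then (I1) and (V1) give $\boxdot\fii$.

Start with $\delta_0=\bot$ and $s^0_i=\top$ for auxiliary~$i$. Given $\delta_u$ and~$s^u$, apply Lemma~\ref{lem:step}
with $\delta=\delta_u$ and $\vec a=s^u$. Put $f=\Next(\vec e^{\,1},\dots,\vec e^{\,r},C)$, and define
\[s_i^{u+1}=s_i^u\land\boxdot(\kappa\to f_i)\quad\text{($i$ auxiliary)},\qquad
\delta_{u+1}=\ET_{i<N}\bigl(s^{u+1}_i\lor\boxdot(\kappa\to\neg f_i)\bigr).\]
Each round adds polynomially many gates to the existing ones, so all circuits have polynomial size. Since $\delta_u$
implies $\boxdot\neg\kappa$, it implies $\delta_{u+1}$ and $s^{u+1}=s^u$.

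We claim that
\begin{equation}\label{eq:crit}
\kappa\to\Val(f)\land(s^{u+1}=f)\land(f\le s^u)\land\delta_{u+1}.
\end{equation}
Assume $\kappa$. The vectors $\vec e^{\,j}$ satisfy $\Val$ by (I1) and Lemma~\ref{lem:step}(iii). By (ii), (iv),
and~(V2), we have $\Val(f)$ and $D(f)=\{\psi:\boxdot\psi\}$. If an auxiliary $s^u_i$ is false, then (I3) and
$\neg\delta_u$ give $\dia(\delta_u\land\neg s^u_i)$. So some $e^j_i$ is false by~(ii), and $f_i$ is false by~(V2).
Thus $f\le s^u$. Finally, $f$ is a Boolean function of~$\vec b$, so by~(i) it has the same value at all successors
satisfying~$\kappa$. This gives $s^{u+1}=f$ and $\delta_{u+1}$, and proves~\eqref{eq:crit}. In particular,
$s^{u+1}_i\to\boxdot(\kappa\to f_i)$ holds for all~$i$, auxiliary or not.

We can now verify the invariants for $u+1$. For (I1), the case of $\delta_u$ is clear, so assume
$\neg\delta_u\land\delta_{u+1}$. Lemma~\ref{lem:transfer} applies with $\gamma=\kappa$, $\vec e=s^{u+1}$, and
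$\vec a=f$. If $\Val(s^{u+1})$ failed, it would give $\boxdot(\kappa\to\neg\Val(f))$, contradicting $\diadot\kappa$
and~\eqref{eq:crit}.

For (I2), assume $\neg\delta_{u+1}$. For some~$i$, $s^{u+1}_i$ is false and $\diadot(\kappa\land f_i)$ holds. At the
witness, $s^{u+1}=f\le s^u$ has at least $u$ false entries, and the $i$th entry is not one of them. By persistence,
these entries are also false at the current point, which makes at least $u+1$.

For (I3), let $s_i^{u+1}$ be false. If $s^u_i$ is false, the old witness works. Otherwise we have
$\diadot(\kappa\land\neg f_i)$, and its witness works by~\eqref{eq:crit}.
\end{proof}

\section{Superintuitionistic logics and the main theorem}\label{sec:main}

To reach superintuitionistic logics, we invert the G\"odel translation on proofs. Flagg and Friedman~\cite{FF} gave a
syntactic inverse for $\lgc{S4}$ by relativized double negations. We combine that idea with the pseudocomplements of
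Berkowitz~\cite{Ber}, used in proof complexity in~\cite{AGP}, to get an efficient inverse that respects additional
axioms.

Call a circuit \emph{flat} if it is a conjunction of implications between monotone circuits. A monotone circuit
$\beta$ counts as $\top\to\beta$. The following is a form of Glivenko's theorem; cf.\ \cite[Thm.~3.9]{sfef}.

\begin{Lem}\label{lem:flat}
If $\Lambda$ and $\Lambda'$ are flat, a $\sys\CPC\CF$ proof of $\Lambda\to\Lambda'$ can be converted in polynomial
time to an $\sys\IPC\CF$ proof.
\end{Lem}
\begin{proof}
We may assume $\Lambda'=(\alpha\to\beta)$. Apply the G\"odel--Gentzen negative translation to the proof, with $\beta$
in the role of~$\bot$. By induction, the translation of a monotone circuit $\gamma$ is equivalent to
$(\gamma\to\beta)\to\beta$ by a short proof. Thus $\Lambda$ and $\alpha$ imply their translations, and the translation
of $\beta$ implies~$\beta$.
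\end{proof}

\begin{Thm}\label{thm:godel}
For any superintuitionistic logic~$L$, a $\sys{\tau L}\CF$ proof of $\T(\fii)$ can be converted in polynomial time to
an $\sys L\CF$ proof of~$\fii$.
\end{Thm}
\begin{proof}
Since we work over $\lgc{S4}$, we may read $\boxdot$ as $\Box$ in the definition of~$\T$. For a Boolean circuit
$A(\vec q)$ in $n$ variables, obtain $A^-_u$ from the negation normal form of $\neg A$ by replacing each literal
$\neg q_i$ with $\Th_u(\vec q\smallsetminus q_i)$. The two agree when exactly $u$ variables are true. Hence the flat
circuit
\[A^\sharp=\ET_{u\le n}\bigl(\Th_u(\vec q)\land A^-_u\to\Th_{u+1}(\vec q)\bigr)\]
is classically equivalent to~$A$, by a polynomial-time constructible proof.

For a modal circuit~$\theta$, obtain the Boolean circuit $\hat\theta$ by replacing the outermost subcircuits
$\Box\psi$ with new variables $q_\psi$. Define by recursion $\theta^\flat=\rho(\hat\theta^\sharp)$, where the
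substitution $\rho$ maps $q_\psi$ to~$\psi^\flat$ and fixes the old variables. With sharing, these circuits have
polynomial size. Lemma~\ref{lem:flat} gives the following principle. A classical proof of an implication between
conjunctions of flat circuits~$\Lambda$ and circuits~$\hat\theta$ yields an intuitionistic proof of the same
implication between the circuits $\rho\Lambda$ and~$\theta^\flat$.

We prove $\theta^\flat$ for each line $\theta$ of the given proof. The principle handles classical axioms and modus
ponens. It also gives $(\Box\psi)^\flat\eq\psi^\flat$, which handles necessitation. The axiom
$\Box\psi\to\Box\Box\psi$ has a flat skeleton, and reduces to $\psi^\flat\to(\Box\psi)^\flat$. Similarly, the axiom
$\lgc K$ reduces to $(\psi\to\chi)^\flat\land\psi^\flat\to\chi^\flat$, another instance of the principle. For
$\Box\psi\to\psi$, write $\hat\psi^\sharp=\ET_u(\alpha_u\to\beta_u)$. The flat circuit
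$\Lambda=\ET_u(q_\psi\land\alpha_u\to\beta_u)$ classically implies $q_\psi\to\hat\psi$, and $\rho\Lambda$ is immediate
from $\rho q_\psi=\ET_u(\rho\alpha_u\to\rho\beta_u)$.

Finally, $q_\psi\circ q_\chi$ is flat for $\circ\in\{\land,\lor,\to\}$. By induction on an intuitionistic
circuit~$\chi(\vec p)$, we thus get short proofs of
\[(\sigma\T(\chi))^\flat\eq\chi\bigl((\sigma p_0)^\flat,(\sigma p_1)^\flat,\dots\bigr)\]
for any modal substitution~$\sigma$. So the remaining axioms of $\tau L$ become instances of axioms of~$L$. As
$p^\flat\eq p$, the last line becomes~$\fii$.
\end{proof}

Confluence can be eliminated with linearly many instances.

\begin{Lem}\label{lem:conf}
Let $L=L_0\oplus\lgc{BB}_k$ be basic, and let $\fii$ be a tautology of $L\oplus\lgc{.2}$ with set of subcircuits~$S$.
Then
\[\ET_{\psi\in S}(\dia\boxdot\psi\to\Box\diadot\boxdot\psi)\to\fii\]
is valid in all finite $L$-frames, and its antecedent has a short proof in $L\oplus\lgc{.2}$.
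\end{Lem}
\begin{proof}
The conjuncts are instances of $\lgc{.2}$ up to $\boxdot\boxdot\psi\eq\boxdot\psi$. If they hold at the root of a
finite $L$-model, then all final clusters have the same state. Delete all but one of them, and put that one above all
non-final points. This preserves the truth of formulas from~$S$ at the remaining points, and keeps the branching at
most~$k$. The new frame validates $L\oplus\lgc{.2}$, so $\fii$ holds at the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (c)$\to$(b)$\to$(a) are trivial.

(a)$\to$(d): By Lemma~\ref{lem:sf} and Fact~\ref{fact}, all circuits $\T(\Delta_\Psi)$ have short $\sys{\ob L}\CF$
proofs. Lemma~\ref{lem:class} shows that $\sys\CPC\CF$ is p-bounded. Given $R$ and~$d$, concatenate the proofs of
$\T(\Delta_{\Gamma_j})$ for $j\le d$, and apply Proposition~\ref{prop:extract}.

(d)$\to$(c): By Lemma~\ref{lem:rule} and Proposition~\ref{prop:sim}, every circuit valid in the finite frames of a
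basic logic $L_0\oplus\lgc{BB}_k$ has a short proof in it. Lemma~\ref{lem:conf} extends p-boundedness to
$L_0\oplus\lgc{BB}_k\oplus\lgc{.2}$. Theorem~\ref{thm:godel} transfers it from $\lgc{S4BB}_k$ and $\lgc{S4.2BB}_k$ to
$\lgc T_k$ and $\lgc T_k+\lgc{KC}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Theorem~\ref{thm:godel} and Lemma~\ref{lem:conf}, we may assume that $L'=L_0\oplus\lgc{BB}_k$ and that $\fii$ is
valid in its finite frames. Take $R$ and $d$ from Lemma~\ref{lem:rule}, and let $\fii^*$ be the formula corresponding
to $(\Delta_{\Gamma_d})^L$. It has a polynomial-time constructible $\SF$ proof by Lemma~\ref{lem:sf}. From an
$\sys L\EF$ proof of $\fii^*$, Fact~\ref{fact} and Proposition~\ref{prop:extract} give circuits satisfying
(C1)--(C3) and $\neg V_d(1^n,w)$.

These four statements have short $\sys\CPC\CF$ proofs, for the same reason as in Lemma~\ref{lem:class}. The set $D^*$
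used for $a=1^n$ is a constant. Legality of each value of~$J$ is verified one condition at a time, and forcing is
traced one line or gate at a time, always by an instance of a tautology of bounded size.

Section~\ref{sec:sim} used p-boundedness only to supply proofs of its classical steps, and we can now supply them
directly. Properties (V1) and (V2) are obtained by chaining polynomially many instances of the four statements. Each
chain is fixed once we know~$r$, the sizes of the sets $D$ and~$D_i$, and which $D_i$ equal~$D$, and these are
polynomially many cases. The other classical steps, in Lemma~\ref{lem:step} and Proposition~\ref{prop:sim}, are case
distinctions over polynomially many tuples of tests or indices, inductions along~$S$, and elementary properties of
threshold circuits. All of these have short $\CF$ proofs. Thus Proposition~\ref{prop:sim} gives the required proof
of~$\fii$.
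\end{proof}

\section{An unconditional separation}\label{sec:uncond}

The upper bound of Section~\ref{sec:sim} works because polynomially many instances of the axioms suffice. We now add
an axiom for which this fails. The right instance will depend on information stored near the root of a model, where
formulas evaluated at the leaves cannot see it.

Fix $k\ge2$. For a nonempty $I\sset\{0,\dots,n-1\}$, form a \emph{caterpillar}: a chain $\{c_i:i\in I\}$ with a
maximal point $\lambda_i$ attached immediately above each~$c_i$. Put $k$ incomparable points $y_0,\dots,y_{k-1}$ below
the caterpillar, and a root below them. The resulting frame $K_I$ has branching~$k$.

If $k\ge3$, let $\chi(\vec q)$ be the axiom $\lgc T_{k-1}$ in the variables $q_0,\dots,q_{k-1}$. If $k=2$, let
\[\chi(\vec q)=(q_0\to q_1\lor q_2\lor\neg q_2)\lor(q_1\to q_0\lor q_2\lor\neg q_2).\]
All instances of $\chi$ hold at the points of $K_I$ other than the root, because the cone above such a point has
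branching at most~$2$, and its non-maximal points form a chain. On the other hand, $\chi$ fails at the root under the
\emph{standard valuation}, in which all the $\vec q$ are true on the caterpillar, $q_j$ is true at~$y_j$ for $j<k$,
and nothing else is true.

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $L=\lgc T_k+\alpha$, where
\[\alpha=(\neg p\to\chi(\vec q))\lor(\neg\neg p\to\chi(\vec r)).\]
If $k\ge3$, then $L\sset\lgc T_{k-1}$. With $i$ ranging over $\{0,\dots,n-1\}$ and $\zeta=\LOR_i(a_i\land b_i)$, put
\begin{align*}
\Theta_0&=\ET_i(\neg\ell_i\lor b_i)\to\zeta\lor\chi(\vec q),\\
\Theta_1&=\ET_i(\neg\ell_i\lor a_i)\land\neg\neg\LOR_i\ell_i\to\zeta\lor\chi(\vec r),\\
\fii_n&=\ET_i(a_i\lor b_i)\to\Theta_0\lor\Theta_1.
\end{align*}

\emph{Upper bound.} Take new variables~$e_i$, and put $\eta_i=(e_i\land a_i)\lor(\neg e_i\land b_i)$ and
$P=\LOR_i(e_i\land\ell_i)$. Assume $\ET_i\eta_i$. Then $\neg\ell_i\lor b_i$ implies $\zeta\lor\neg(e_i\land\ell_i)$,
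so the antecedent of $\Theta_0$ implies $\zeta\lor\neg P$. Likewise, $\neg\ell_i\lor a_i$ implies
$\zeta\lor(\ell_i\to e_i)$, so the antecedent of $\Theta_1$ implies $\zeta\lor\neg\neg P$. The instance $\alpha(p/P)$
thus gives a short proof of $\ET_i\eta_i\to\Theta_0\lor\Theta_1$. Substituting first $\top$ and then $\bot$ for~$e_i$,
and combining the results, replaces $\eta_i$ with $a_i\lor b_i$. After $n$ such steps we have~$\fii_n$.

\emph{Lower bound.} For a nonempty proper subset $A$ of $\{0,\dots,n-1\}$, with complement~$\ob A$, form a model $M_A$
by putting a point $o$ below $K_{\ob A}$ and~$K_A$. Call their roots $t_0$ and~$t_1$, respectively. Give $\vec q$ and
$\vec r$ the standard valuation in both halves, and make them false at~$o$. Make $\ell_i$ true only at~$\lambda_i$. At
$o$, $t_0$, and~$t_1$, let $a_i$ be true iff $i\in A$, and $b_i$ iff $i\notin A$. At all other points, let both be
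true. All other variables are false everywhere. Then $t_0\nVdash\Theta_0$ and $t_1\nVdash\Theta_1$, so
$o\nVdash\fii_n$. Notice that the valuation at $\lambda_i$ does not depend on~$A$.

Consider an $\sys L\CF$ proof of~$\fii_n$. Since the frame of $M_A$ validates $\lgc T_k$, some instance $\sigma\alpha$
used in the proof fails in~$M_A$. So there are points $w\Vdash\neg\sigma p$ and $w'\Vdash\neg\neg\sigma p$, each
refuting an instance of~$\chi$. Both lie in $\{o,t_0,t_1\}$, and they see no common maximal point, hence
$\{w,w'\}=\{t_0,t_1\}$. Therefore $\{i:\lambda_i\Vdash\sigma p\}$ is $A$ or~$\ob A$. But this set depends only
on~$\sigma$. Each instance thus accounts for at most two sets~$A$, and the proof has at least $2^{n-1}-1$ instances
of~$\alpha$.

Unwinding extension axioms gives the same bound for $\EF$, and a change of axiomatization costs a constant factor in
the number of lines. The claim about $\tau L$ follows from Fact~\ref{fact}(i) and Theorem~\ref{thm:godel}.
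\end{proof}

\section{Extension rules and interpolation}\label{sec:itp}

For an admissible multi-conclusion rule $\varrho$ and a proof system~$P$, the problem $\Dec(\varrho,P)$ is to name a
provable conclusion of an instance of~$\varrho$, given $P$-proofs of its premises. The problem $\Cons(\varrho,P)$ is
to find a $P$-proof of a conclusion. We write $\equiv$ for equivalence under polynomial-time many-one reductions, and
$\equiv_s$ if the reductions leave the answer unchanged. Each rule below has one conclusion for each $u<t$:
\begin{align*}
\tag{$\Ext^*_t$}\ET_vB^*(\chi_v)\to\LOR_{u<t}\Box\fii_u&\Bigm/\ET_v\boxdot\chi_v\to\fii_u,\\
\tag{$\mathrm V_t$}\ET_{v<t}(\fii_v\to\psi_v)\to\LOR_{u<t}\fii_u&\Bigm/\ET_{v<t}(\fii_v\to\psi_v)\to\fii_u,\\
\tag{$\Itp_t$}\LOR_{u<t}\fii_u&\Bigm/\fii_u,\\
\tag{$\mathrm R_{k,t}$}\ET_l\LOR_{i\le k}p_{l,i}\to\LOR_{u<t}\fii_u&\Bigm/\ET_l\ET_{i<j\le k}(p_{l,i}\lor p_{l,j})\to\fii_u.
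\end{align*}
Here $B^\bullet(\chi)=\Box\chi$ and $B^\circ(\chi)=(\chi\eq\Box\chi)$. A logic is $*$-extensible iff it admits
$\Ext^*_t$ for all~$t$ \cite[Thm.~2.14]{bb}. The last two rules are classical. In $\Itp_t$, the $\fii_u$ have disjoint
sets of variables. In $\mathrm R_{k,t}$, they are monotone circuits in the~$p_{l,i}$.

By \cite[Thms.\ 5.8 and~8.5]{bb}, the first two decision problems in Theorem~\ref{thm:itp} are $\equiv_s$ to
$\Dec(\mathrm R_{k,t},\sys\CPC\CF)$, and $\Cons(\Ext^*_t,\sys L\CF)\equiv\Cons(\mathrm R_{k,t},\sys\CPC\CF)$. Both
problems for $\mathrm R_{k,t}$ reduce to those for $\Itp_t$ \cite[Lemma~5.5]{bb}. We prove the converse by extracting
one assignment from a bounded list. The idea resembles the ``baby PCP theorem'' of Barto and Kozik~\cite{BK}.

\begin{Lem}\label{lem:itp}
In $\sys\CPC\CF$, the decision and proof-construction problems for $\Itp_t$ reduce to those for $\mathrm R_{k,t}$. For
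the decision problem, the answer is unchanged.
\end{Lem}
\begin{proof}
We are given a proof of $\LOR_{u<t}\fii_u$. We treat each $\fii=\fii_u$ separately, with its own set of variables
$p_{l,i}$. Write $\fii=\fii^+(\vec x,\neg\vec x)$, where $\fii^+$ is monotone and $\vec x=(x_0,\dots,x_{n-1})$,
$n\ge1$. For a sequence $\sigma$ of indices below~$n$, put $\gamma_\sigma=\ET_{j\in\sigma}x_j$. The index $l$ ranges
over sequences $(j_0,\dots,j_{k-1})$. Each $l$ determines $k+1$ pairwise contradictory terms
\[\gamma_{l,i}=\gamma_{j_0\dots j_{i-1}}\land\neg x_{j_i}\quad(i<k),\qquad\gamma_{l,k}=\gamma_l.\]
For $|\sigma|=i<k$, let $P_{\sigma,j}$ be the disjunction of the $p_{l,i}$ over all $l$ extending~$\sigma j$. Define
monotone circuits by $N_l=p_{l,k}$ and
\[N_\sigma=\LOR_{j<n}(P_{\sigma,j}\land N_{\sigma j})\lor
\fii^+\bigl((P_{\sigma,j})_{j<n},(N_{\sigma j})_{j<n}\bigr)\qquad(|\sigma|<k).\]
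Let $N^u=N_\varnothing$. It has polynomial size, as $k$ is constant.

Assume $\ET_l\LOR_ip_{l,i}$ and $\neg N^u$. Then there is $\sigma$ of length below~$k$ such that $N_\sigma$ is false
and $P_{\sigma,j}\lor N_{\sigma j}$ holds for all~$j$. Otherwise we could extend the empty sequence $k$ times, keeping
both $P_{\sigma,j}$ and $N_{\sigma j}$ false, and reach an $l$ with all $p_{l,i}$ false. For the first such~$\sigma$,
we have $N_{\sigma j}\eq\neg P_{\sigma,j}$ for all~$j$, and the assignment $e^u_j=P_{\sigma,j}$ falsifies~$\fii$.

The $e^u_j$ are small circuits in~$\vec p$, and the argument has polynomially many cases. We can therefore construct a
proof of $\ET_l\LOR_ip_{l,i}\land\neg N^u\to\neg\fii_u(\vec e^{\,u})$. Substituting the $\vec e^{\,u}$ in the given
proof, for all $u$ at once, we obtain a proof of $\ET_l\LOR_ip_{l,i}\to\LOR_uN^u$. This is our instance
of~$\mathrm R_{k,t}$.

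Now take its $u$th conclusion, and substitute $\neg\gamma_{l,i}$ for each~$p_{l,i}$. The antecedent becomes provable.
We prove $\gamma_\sigma\land\neg\fii\to\neg N_\sigma$ by downward induction on~$|\sigma|$. For $|\sigma|=k$, it is
trivial. Otherwise, $\gamma_\sigma\land\neg\fii$ implies $P_{\sigma,j}\to x_j$, and by the induction hypothesis also
$N_{\sigma j}\to\neg x_j$. So it refutes both disjuncts of~$N_\sigma$. For $\sigma=\varnothing$, we get
$N^u\to\fii_u$. Thus any proof of the $u$th conclusion gives a proof of $\fii_u$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:itp}]
In view of Lemma~\ref{lem:itp} and the results quoted above, only $\Cons(\mathrm V_t,\sys{\lgc T_k}\CF)$ remains. The
problem $\Cons(\mathrm R_{k,t},\sys\CPC\CF)$ reduces to it by the remark after \cite[Lemma~8.4]{bb}. Conversely, the
proof of \cite[Thm.~8.5]{bb} maps an instance of $\mathrm V_t$, with a proof of its premise, to such an instance of
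$\Ext^\circ_t$ in $\lgc{S4BB}_k$. The new conclusions are interderivable by short proofs with the translations of the
old ones. Theorem~\ref{thm:godel} turns a proof of one of them into a $\sys{\lgc T_k}\CF$ proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

For the basic logics of bounded branching, separating $\SF$ from $\EF$, proving any superpolynomial lower bound on
$\EF$, and refuting the classical statement~(d) are the same problem. It remains open, and a solution would give a
lower bound on classical $\EF$ or on circuits for $\psp$. Our characterization uses a new notion, which we have placed
between standard ones but not identified with any of them.

\begin{Que}
Does statement \textup{(d)} of Theorem~\ref{thm:main} imply $\psp\sset\ppoly$?
\end{Que}
A positive answer would make the condition the same as the one for quantified Boolean formulas in~\cite{BBCP}.

Theorem~\ref{thm:itp} determines the complexity of the extension rules, but its hardness proof makes use of their
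antecedents. Part of \cite[Question~9.1]{bb} therefore remains:

\begin{Que}
Is the plain disjunction property of $\sys{\lgc T_k}\CF$ as hard as interpolation for classical~$\EF$?
\end{Que}

Finally, Theorem~\ref{thm:uncond} shows that a branching bound alone does not prevent unconditional lower bounds.

\begin{Que}
Which logics of bounded branching have $\EF$ simulating $\SF$ under the assumption~\textup{(d)}?
\end{Que}

\end{document}
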